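# A short proof of the Beurling–Kiro theorem on Taylor coefficients of smooth functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Extending a theorem of Beurling, Kiro described the Taylor series of functions in Beurling classes by the growth of an associated entire function, and showed how to sum these series. The known proofs rest on saddle-point asymptotics of two special functions. We give a short self-contained proof that uses no such asymptotics and needs fewer hypotheses. The same method also proves Kiro's splitting theorem.

## 1. The theorem and what is new

### Definitions

A *weight* is a function $L$, holomorphic and zero-free in a sector $|\arg s|<\alpha_0$ with $\alpha_0>\pi/2$, with the following properties. On the positive axis, $L\ge1$ and $L$ eventually increases to $\infty$. The function $\varepsilon(s)=sL'(s)/L(s)$ satisfies:

- **(R3)** $\varepsilon(\rho)$ is positive and bounded for large $\rho$, and $\rho\varepsilon'(\rho)=o(\varepsilon(\rho))$;
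- **(R8)** $\varepsilon(s)\sim\varepsilon(|s|)$ as $s\to\infty$, uniformly in the sector.

The labels are those of [K1, §5]. Put $\gamma(s)=L(s)^s$, $\gamma(0)=1$, and
$$E(z)=\sum_{n\ge0}\frac{z^n}{\gamma(n+1)},\qquad K(t)=\frac1{2\pi i}\int_{\sigma-i\infty}^{\sigma+i\infty}t^{-s}\gamma(s)\,ds\quad(\sigma>0).$$
The *singular* and *regular transforms* are
$$Sf(z)=\sum_{n\ge0}\frac{f^{(n)}(0)}{n!\,\gamma(n+1)}z^n,\qquad RF(x)=\int_0^\infty F(xt)K(t)\,dt.$$

Constants implied by $\lesssim$ may depend on the fixed functions and parameters, but not on the running variables or indices. Let $I\ni0$ be a nondegenerate interval.

- The *Beurling class* $C_0(L;I)$ consists of the $f\in C^\infty(I)$ such that $\max_J|f^{(n)}|\lesssim\delta^nn!\,\gamma(n)$ for every compact $J\subset I$ and every $\delta>0$. For such $f$, the function $Sf$ is entire.
- The class $A(L;I)$ consists of the entire functions $F$ such that, for every $c\in I\setminus\{0\}$ and $Y>0$,
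$$|F(u+iv)|\lesssim E(u/c)\qquad(u/c\ge0,\ |v|\le Y).$$

The last definition depends only on the values of $L$ at large integers, so it also applies to functions that are not weights. For $1/\varepsilon$, the role of $E$ is played by
$$E_*(x)=\sum_{n\ge0}|\varepsilon(n+1)|^{n+1}x^n.$$

**Theorem A.** *Let $L$ be a weight, and let $I\setminus\{0\}$ be open.*

**(a)** *$R$ maps $A(L;I)$ into $C_0(L;I)$, and $SRF=F$.*

**(b)** *Suppose $\varepsilon(\rho)\to0$, and let $f\in C_0(L;I)$. For all $c\in I\setminus\{0\}$ and $Y,\delta>0$,*
$$|Sf(u+iv)|\lesssim E(u/c)+E_*(\delta|u|)\qquad(u/c\ge0,\ |v|\le Y).\tag{1}$$
*In particular, $Sf\in A(L_\delta;I)$ for every $\delta>0$, where $L_\delta=L/(1+\delta\rho L')$.*

**(c)** *If $\rho L'(\rho)=O(1)$, then $S:C_0(L;I)\to A(L;I)$ is a bijection with inverse $R$. If $\rho L'(\rho)\to\infty$ and $\varepsilon(\rho)\to0$, then $S$ maps $C_0(L;I)$ into $A(1/\varepsilon;\mathbb R)$.*

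The basic examples are the nonconstant *Denjoy weights*
$$L(s)=e^{\log^{\beta_0}(s+1)}\prod_{k=1}^N\log_k^{\beta_k}(s+\exp_k1),\qquad \beta_k\ge0,\quad\beta_0<1,$$
where $\log_k$ and $\exp_k$ are iterates. For these, $\varepsilon\to0$ and $\rho L'(\rho)$ has a limit in $[0,\infty]$. By l'Hôpital's rule this limit is $\lim L(\rho)/\log\rho$. So the two cases of (c) are exactly "at most logarithmic" and "super-logarithmic" growth.

### Earlier proofs

Beurling [B] proved the bijection for $L(\rho)=\log(\rho+e)$. The general result is the main theorem of Kiro [K1]: Theorems 1 and 2 with Corollary 1, stated for general weights in §§9.1–9.2.

Kiro's proof starts from the saddle-point asymptotics of $K$ and $E$, which are the subject of a separate paper by Kiro and Sodin [KS]. It expands $f$ in Chebyshev polynomials and estimates their transforms by Bernstein's inequality on a contour depending on a parameter. The parameter is optimized case by case, using lemmas on the Ostrowski function and on super-slow variation.

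Kiro's later paper [K2] obtains Beurling-type theorems, also on half-open intervals, within a broader theory. It again starts from [KS], and it develops non-homogeneous Carleman classes and a version of Dyn'kin's representation for them.

### What is new

The contribution here is the proof, which is complete in §§2–4. Part (a) needs only the absolute moments of $K$. For (b) we write
$$Sf(z)=\int E(z/w)\,d\mu(w)$$
with a single measure $\mu$ that is very small near the interval. For $z$ in a horizontal strip, either $w$ is far from $0$, or $z/w$ is off the positive axis, or $w$ is so close to the interval that the smallness of $\mu$ wins. The first two cases give the two terms of (1). Comparing them gives the logarithmic threshold.

Theorem A contains the general forms of Kiro's Theorems 1 and 2. Part (b) does not need his additional hypotheses (R2), that $\varepsilon$ is eventually monotone, and (R4), that $\rho\varepsilon'\log L=o(\varepsilon)$.

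The two tools are classical, and both are proved below: Lindelöf's integral [L] and Dyn'kin's extension [D]. Dyn'kin's extension already appears in [K2], and in other parts of [K1], where its use is credited to Borichev. Beyond basic analysis, §§2–4 quote only Denjoy's uniqueness theorem.

Section 5 is a supplement, not needed for Theorem A. It proves the splitting theorem [K1, Theorem 6] by the same method. We do not treat the sharpness and duality results [K1, Theorems 3–5].

## 2. Elementary inequalities

By (R3), $\rho^\eta\varepsilon(\rho)$ eventually increases to $\infty$, for every $\eta>0$.

Let $a=\sup_{\rho\ge1}|\varepsilon(\rho)|$. Then $L(y)\le(y/x)^aL(x)$ for $y\ge x\ge1$, and $L(y)\lesssim L(x)$ for $x\ge y\ge1$. The inequalities $t\le e^{t-1}$ and $t^a\le C_\eta e^{\eta t}$ now give
$$L(y)^x\le e^{a(y-x)}\gamma(x)\qquad(y\ge x\ge1),\tag{2}$$
$$L(y)^x\le C_\eta^x\,e^{\eta y}\gamma(x)\qquad(x,y\ge1,\ \eta>0).\tag{3}$$

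By (2), $\gamma(n+1)\lesssim(n+1)^a\gamma(n)$. For large $y$, (2) and monotonicity give $L(y)^n\le e^{ay}\gamma(n+1)$ for all $n\ge0$. Hence, for fixed $0<q<1$,
$$E(qL(y))\lesssim e^{ay}\qquad(y\ge1).\tag{4}$$

Finally, integrating (R8) along a circular arc gives
$$\log L(\rho e^{i\theta})=\log L(\rho)+(i\theta+o(1))\,\varepsilon(\rho)\qquad(\rho\to\infty).\tag{5}$$

## 3. The regular transform

**Lemma 1.** *We have $\int_0^\infty t^nK(t)\,dt=\gamma(n+1)$. For $0<q<1$,*
$$\int_0^\infty t^nE(qt)|K(t)|\,dt\le C_q^{n+1}\gamma(n).$$

*Proof.* Let $s=\sigma+i\tau=\rho e^{i\theta}$ with $\sigma>0$ and $\tau\ge0$. Since $(\log\gamma)'=\log L+\varepsilon$, (5) and (R8) give
$$\partial_\tau\log|\gamma(s)|=-(\theta+o(1))\,\varepsilon(\rho)\qquad(\rho\to\infty).$$
This is at most $o(1)$. When $\tau\ge\sigma$ and $\rho$ is large, it is at most $-\varepsilon(\rho)/2\le-\tau^{-1/2}$. Integrating in $\tau$ and using symmetry, we get
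$$|\gamma(\sigma+i\tau)|\le\gamma(\sigma)\,e^{o(\sigma)-\sqrt{|\tau|}}\qquad(\sigma\to\infty),$$
uniformly in $\tau\in\mathbb R$. Likewise $|\gamma(\sigma+i\tau)|\lesssim e^{-\sqrt{|\tau|}}$ for $\sigma$ in a compact subset of $(0,\infty)$.

So $K$ does not depend on $\sigma$, and $K(t)=O(t^{-\sigma})$ for every $\sigma>0$. Mellin inversion gives the moments. Taking $\sigma=1/2$ for $t\le1$ and $\sigma=k+2$ for $t\ge1$, we obtain, for every $\eta>0$,
$$\int_0^\infty t^k|K(t)|\,dt\lesssim e^{\eta k}\gamma(k+2).$$

Write $\gamma(j+n+2)=L(j+n+2)^{j+1}L(j+n+2)^{n+1}$. Apply (2) to the first factor and (3) to the second. With $C$ depending only on $\eta$ and $L$, this gives
$$\int_0^\infty t^nE(qt)|K(t)|\,dt\lesssim\sum_{j\ge0}q^je^{\eta(j+n)}\frac{\gamma(j+n+2)}{\gamma(j+1)}\le C^{n+1}\gamma(n+1)\sum_{j\ge0}(qe^{2\eta})^j.$$
Choose $\eta$ with $qe^{2\eta}<1$, and recall that $\gamma(n+1)\lesssim(n+1)^a\gamma(n)$. ∎

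**Proof of Theorem A(a).** Let $F\in A(L;I)$. Take $0<c<b$ in $I$, and $c/b<q<1$. For $0\le x\le c$ and $t\ge0$, Cauchy's estimate on a disc of radius $Y$ gives
$$|F^{(n)}(xt)|\lesssim n!\,Y^{-n}E\big((ct+Y)/b\big)\lesssim n!\,Y^{-n}E(qt).$$
By Lemma 1 we may differentiate under the integral, and
$$|(RF)^{(n)}(x)|\lesssim(C_q/Y)^n\,n!\,\gamma(n).$$
Here $Y$ is arbitrary. The negative side is symmetric, and the one-sided derivatives at $0$ equal $F^{(n)}(0)\gamma(n+1)$. Thus $RF\in C_0(L;I)$ and $SRF=F$. ∎

## 4. The singular transform

From now on $\varepsilon(\rho)\to0$. For $\psi>0$ put
$$W(\psi)=\int_0^\infty\frac{e^{-\psi\tau}}{|\gamma(\frac12+i\tau)|}\,d\tau.$$

**Lemma 2.** *If $0<\psi\le|\arg\zeta|\le\pi$, then*
$$|E(\zeta)|\lesssim W(\psi)\lesssim E_*(8/\psi),$$
*with constants depending only on $L$.*

*Proof.* By (5), for large $s$ with $\operatorname{Re}s\ge0$,
$$1/|\gamma(s)|\le e^{2|s|\varepsilon(|s|)}=e^{o(|s|)}.\tag{6}$$
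We use Lindelöf's formula
$$\zeta E(\zeta)=\frac i2\int_{1/2-i\infty}^{1/2+i\infty}\frac{(-\zeta)^s}{\gamma(s)\sin\pi s}\,ds,\qquad\zeta\notin[0,\infty).$$
To prove it, note that on each line $\sigma=N+\frac12$ the integrand is at most $2|\zeta|^\sigma e^{-\psi|\tau|}/|\gamma(s)|$ in modulus. For $|\zeta|<1$, (6) lets us move the line to $+\infty$, and the residues give the left side. Both sides are holomorphic off $[0,\infty)$, so the formula follows.

The same bound with $\sigma=1/2$ gives the first inequality for $|\zeta|\ge1$. For $|\zeta|\le1$ it is trivial, since $W(\psi)\ge W(\pi)$.

Since $\rho\varepsilon(\rho)$ eventually increases, (6) gives, for a large fixed $n_0$,
$$W(\psi)\lesssim1+\sum_{n\ge n_0}e^{(2\varepsilon(n)-\psi)n}.$$
The terms with $\varepsilon(n)\le\psi/4$ add up to at most $2/\psi$. Each other term is at most
$$e^{2n\varepsilon(n)}\lesssim\varepsilon(n)\,2^{n-1}\le\varepsilon(n)^n(8/\psi)^{n-1},$$
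because $e^{2n\varepsilon(n)}/\varepsilon(n)=e^{o(n)}$. Hence $W(\psi)\lesssim1/\psi+E_*(8/\psi)\lesssim E_*(8/\psi)$. ∎

**Lemma 3 (Dyn'kin's extension).** *Let $J\ni0$ be a compact interval, $d(w)=\operatorname{dist}(w,J)$, and $f\in C_0(L;J)$. Then $f$ has a compactly supported Lipschitz extension $g$ to $\mathbb C$ such that $|\bar\partial g|\,E(D/d)$ is essentially bounded for every $D>0$.*

*Proof.* Put $M_k=\max_J(|f^{(k)}|+|f^{(k+1)}|)/k!$. Then $M_k^{1/k}=o(L(k))$, and so
$$\lambda_k:=\max(1,M_1,M_2^{1/2},\dots,M_k^{1/k})=o(L(k)).$$
Take a positive nonincreasing sequence $(d_k)_{k\ge0}$ equal to $(\lambda_kL(k))^{-1/2}$ for large $k$. Then
$$d_kM_k^{1/k}\to0,\qquad d_kL(k)\to\infty.\tag{7}$$

Let $p=p(w)$ be the point of $J$ nearest to $w$. Let $\chi_k$ equal $1$ where $d\le d_k$, equal $0$ where $d\ge2d_k$, and be linear in $d$ in between. Set
$$T_k=\frac{f^{(k)}(p)}{k!}(w-p)^k,\qquad U_k=\frac{f^{(k+1)}(p)}{k!}(w-p)^k,\qquad g=\sum_{k\ge0}\chi_kT_k.$$
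On the support of $\chi_k$ we have $|T_k|+|U_k|\le M_k(2d_k)^k$, which is $O(\delta^k)$ for every $\delta>0$. Also $|\nabla\chi_k|\le1/d_k\lesssim(k+1)^a$. So the series converges in Lipschitz norm, and $g=f$ on $J$.

Since $\bar\partial T_k=(U_k-U_{k-1})\bar\partial p$, with $U_{-1}=0$, we have almost everywhere
$$\bar\partial g=\sum_{k\ge0}\Big(T_k\,\bar\partial\chi_k+(\chi_k-\chi_{k+1})\,U_k\,\bar\partial p\Big).$$
The $k$-th term is $O(\delta^k)$ for every $\delta>0$, and it vanishes where $d<d_{k+1}$. Elsewhere, (7) gives $D/d\le L(k+1)/2$ for large $k$, so $E(D/d)\lesssim e^{ak}$ by (4). Take $\delta<e^{-a}$ and sum over $k$. ∎

With $d^2w$ denoting area measure, the Cauchy–Pompeiu formula reads
$$f(x)=-\frac1\pi\int\frac{\bar\partial g(w)}{w-x}\,d^2w\qquad(x\in J).$$
We may differentiate under the integral, because $\bar\partial g=O(d^n)$ for every $n$. Thus
$$\frac{f^{(n)}(0)}{n!}=\int w^{-n}\,d\mu(w),\qquad d\mu=-\frac{\bar\partial g(w)}{\pi w}\,d^2w.$$
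Since $1/|w|$ is locally integrable and $d(w)\le|w|$, Lemma 3 and termwise summation give
$$\int E(D/d)\,d|\mu|<\infty\ \ \text{for all }D>0,\qquad Sf(z)=\int E(z/w)\,d\mu(w).\tag{8}$$

**Proof of Theorem A(b).** By symmetry assume $c>0$. Choose $b\in I$ with $b>c$, and take $J=[0,b]$ in (8). Put $B=16/\delta$.

Let $z=u+iv$ with $|v|\le Y$. We may assume that $u$ is large. With $r=|z|$, we have $|\arg z|\le2Y/r$. Every $w\notin J$ falls into one of three cases.

1. If $|w|\ge b$, then $|E(z/w)|\le E(r/b)$.
2. If $|\arg(z/w)|\ge B/r$, then $|E(z/w)|\lesssim E_*(8r/B)$ by Lemma 2.
3. Otherwise $|w|\in J$ and $|\arg w|\le D/r$, where $D=B+2Y$. Then $d(w)\le\big|w-|w|\big|\le D|w|/r$, so $|E(z/w)|\le E(D/d(w))$.

By (8), the third case contributes $O(1)$ to the integral. Hence
$$|Sf(z)|\lesssim E(r/b)+E_*(8r/B)\le E(u/c)+E_*(\delta u),$$
which is (1).

Since $1/L_\delta=1/L+\delta\varepsilon$, the function $E$ formed from $L_\delta$ is $\gtrsim E(x)+E_*(\delta x)$ for large $x$. So (1), applied with $\delta/|c|$ in place of $\delta$, gives $Sf\in A(L_\delta;I)$. ∎

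**Proof of Theorem A(c).** Note that $\rho L'=L\varepsilon$. If this tends to $\infty$, comparing coefficients gives $E(u/c)\lesssim E_*(\delta|u|)$ for every $\delta>0$. Then (1) says that $Sf\in A(1/\varepsilon;\mathbb R)$ when $I$ is open. When $0$ is an endpoint of $I$, the conclusion is to be read on the half-line containing $I$ in place of $\mathbb R$.

If $L\varepsilon\le C$ eventually, then $\varepsilon\to0$ and $E_*(x)\lesssim E(Cx)$. So (1) with small $\delta$ gives $Sf\in A(L;I)$. By (a), $S$ is onto, with right inverse $R$.

In this case $L(\rho)=O(\log\rho)$. Denjoy's theorem (see [C]) says that if $|f^{(n)}|\le(Cn\log n)^n$ on an interval for all $n\ge2$, and the Taylor series of $f$ at one point is zero, then $f\equiv0$. So $S$ is also injective. ∎

This completes the proof of the main theorem.

## 5. Supplement: the splitting theorem

In this section $I$ is open. We assume that the weight also satisfies:

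- $\varepsilon(\rho)\log L(\rho)\to0$;
- $\kappa(\rho)=-\rho\varepsilon'(\rho)$ is eventually positive and nonincreasing;
- $-s\varepsilon'(s)\sim\kappa(|s|)$ uniformly in the sector.

These follow from the hypotheses of the general form of [K1, Theorem 6]. They hold for Denjoy weights with $\beta_0<1/2$.

For $\rho\ge\rho_0$, with $\rho_0$ large, put
$$z(\rho)=L(i\rho)e^{\varepsilon(i\rho)}=r(\rho)e^{i\psi(\rho)},\qquad h(\rho)=\operatorname{Re}\big(i\rho\,\varepsilon(i\rho)\big).$$
Integration along an arc gives $\operatorname{Im}\varepsilon(i\rho)\sim-\frac\pi2\kappa(\rho)$. Hence $h\sim\frac\pi2\rho\kappa$ and $\rho\psi'\sim-\frac\pi2\kappa$. Together with (5), this shows that $\psi$ decreases to $0$. Also $r\sim L(\rho)$ and $|z'(\rho)|\lesssim1$.

Define the decreasing, log-convex function
$$H(\psi)=\sup_{\tau\ge\rho_0}\frac{e^{-\psi\tau}}{|\gamma(i\tau)|}\qquad(\psi>0).$$
The derivative of $-\log|\gamma(i\tau)|$ is $\psi(\tau)$. So for $\psi=\psi(\rho)$ the supremum is attained at $\tau=\rho$, and
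$$H(\psi(\rho))=e^{h(\rho)}.$$
This is Kiro's definition of $H$ near $0$. Its other values affect only constants.

We need three more definitions.

- $C_0^+(L;I)$ consists of the $f\in C_0(L;I)$ that extend holomorphically to an upper neighbourhood of $I$, smoothly up to $I$.
- $A^+(L;I)$ consists of the entire $F$ with the following property. For every $B>0$ and every positive $c\in I$ there is $\Delta>0$ such that, for large $z$ with $-B/|z|\le\arg z\le\pi/2$,
$$|F(z)|\lesssim H\big(\arg z+2B/|z|\big)+E\big(|z|/c+\Delta\operatorname{Im}z\big).\tag{9}$$
For negative $c\in I$, the same is required of $\overline{F(-\bar z)}$, with $|c|$ in place of $c$.
- $\Psi_+$ is the segment $[0,z(\rho_0)]$ followed by the curve $z(\rho)$, and $\Psi_-$ is its mirror image. With $K$ continued analytically as in Lemma 5 below,
$$R^+F(x)=\int_{\Psi_\pm}F(xz)K(z)\,dz\qquad(\pm x\ge0).$$

**Theorem B.** *$S:C_0^+(L;I)\to A^+(L;I)$ is a bijection with inverse $R^+$.*

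The statement for the lower half-plane follows by conjugation. The reflection $f\mapsto\overline{f(-\bar z)}$ lets us consider only $c>0$.

### $S$ maps $C_0^+$ into $A^+$

Take $b\in I$ with $b>c$. Apply Lemma 3 on an interval $J\subset I$ containing $[0,b]$ in its interior. Let $\xi$ be a smooth cutoff, equal to $1$ within a small distance $\eta$ of $[0,b]$ and to $0$ beyond distance $2\eta$. In the upper half-plane, replace $g$ by $\xi f+(1-\xi)g$.

The new measure $\mu$ is finite and is unchanged in the lower half-plane. It vanishes on
$$V=\{w:\operatorname{Im}w>0,\ \operatorname{dist}(w,[0,b])<\eta\}.$$
Near $0$ the measure $|\mu|$ has only decreased, so the formula for $Sf$ in (8) still holds.

Let $z=re^{i\psi}$ with $r$ large and $-B/r\le\psi\le\pi/2$. The points with $|w|\ge b$ contribute $O(E(r/b))$. For $|w|<b$ there are three cases.

1. If $\operatorname{Im}w<0$ and $|\arg w|<3B/r$, then $|E(z/w)|\le E(3B/d(w))$. These points contribute $O(1)$.
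2. If $\operatorname{Im}w<0$ and $|\arg w|\ge3B/r$, then $|\arg(z/w)|\ge\min(\psi+3B/r,\pi/2)$. So $|E(z/w)|\lesssim W(\psi+3B/r)$.
3. If $\operatorname{Im}w>0$ and $w\notin V$, then $|w|\ge\eta$ and $\arg w\ge\eta/b$. When $\psi\le\eta/(2b)$, Lemma 2 gives $E(z/w)=O(1)$. Otherwise $|z/w|\le r/\eta\le\Delta\operatorname{Im}z$ for a fixed $\Delta$.

It remains to compare $W$ with $H$. For large $\tau$ we have $|\gamma(\frac12+i\tau)|\ge|\gamma(i\tau)|$, because $\operatorname{Re}(\log\gamma)'>0$ there. Splitting the integral at $\tau=r^2$ and using (6),
$$W(\psi+3B/r)\lesssim e^{r^2}+H(\psi+2B/r)\int_{r^2}^\infty e^{-B\tau/r}\,d\tau.$$
The last integral is bounded. Since $L(n)=n^{o(1)}$, the term $n=\lceil r^2\rceil$ of $E$ shows that $e^{r^2}\lesssim E(r/b)$. As $b>c$ and $\operatorname{Im}z\ge-B$, (9) follows for $F=Sf$.

### $S$ is injective on $C_0^+$

If $Sf=0$, Taylor's formula gives $|f(x)|\lesssim(L(n)|x|)^n$ near $0$. Taking $n=\lceil1/|x|\rceil$ gives $|f(x)|\lesssim e^{-1/|x|}$. But for a nonzero bounded holomorphic function in a half-disc, $\log|f|$ is locally integrable on the open diameter. So $f\equiv0$.

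### Two estimates on the curve

Below, $r,\psi,h$ denote the values at $\rho$, and $m=h/L(\rho)$.

**Lemma 4.** *$m=\rho^{1-o(1)}$ and $L(m)\sim L(\rho)$.*

*Proof.* Put $\ell(t)=\log L(e^t)$, so that $\ell\ell'\to0$. Fix a large $t=\log\rho$, and write $\varepsilon=\ell'(t)$ and $\kappa=-\ell''(t)$.

Since $-\ell''$ is nonincreasing, $\ell'\ge\varepsilon/2$ on $[t,t+\varepsilon/(2\kappa)]$. At the right endpoint, therefore, $\ell\ell'\ge\varepsilon^3/(8\kappa)$. Thus $\varepsilon^3=o(\kappa)$, and
$$\rho\varepsilon^3/L(\rho)\le m\le\rho.$$
This proves the first claim.

Since $x^{1/6}\varepsilon(x)$ increases, $\varepsilon(x)\le\varepsilon^{1/2}$ on $[\rho\varepsilon^3,\rho]$. So moving $t$ to the left by $3\log(1/\varepsilon)$ changes $\ell$ by $o(1)$. A further move by $\ell(t)$ changes $\ell^2$ by $o(\ell(t))$, and hence changes $\ell$ by $o(1)$. ∎

**Lemma 5.** *$K$ extends holomorphically to $\operatorname{Re}z>0$ and is $O(|z|^{-1/2})$ near $0$. On the arc $|z|=r$, $|\arg z|\le\psi$, we have $|K(z)|\lesssim\rho e^{-h}$.*

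*Proof.* Fix $\pi/2<\alpha<\min(\alpha_0,3\pi/4)$. Bend the line defining $K(t)$ into the two rays $\sigma+e^{\pm i\alpha}[0,\infty)$. This is allowed because, for large $s$ between the line and the rays, (5) gives
$$|t^{-s}\gamma(s)|\le(L(|s|)/t)^\sigma e^{-|s|\varepsilon(|s|)}.$$
On the rays, $\gamma$ decays faster than any exponential. This gives the continuation, and $\sigma=1/2$ gives the bound near $0$.

Now choose $\sigma=\rho|\cot\alpha|$. The upper ray is then $s=i\rho+xe^{i\alpha}$, $x\ge-\rho/\sin\alpha$. Put $\varphi(x)=\log|z(\rho)^{-s}\gamma(s)|$. Since $\log z(\rho)=(\log\gamma)'(i\rho)$, we have $\varphi(0)=-h$ and $\varphi'(0)=0$. Since $s(\log\gamma)''=\varepsilon+s\varepsilon'$, we also have (compare [KS, §2])
$$\varphi''(x)=\frac{\varepsilon(|s|)}{|s|}\big(\cos(2\alpha-\arg s)+o(1)\big).$$

Here $2\alpha-\arg s\in[\alpha,2\alpha]\subset(\pi/2,3\pi/2)$. So $\varphi$ is concave, and $\varphi''\le-2\rho^{-2}$ on $[0,\rho]$. Hence $\varphi\le-h$ everywhere, and $\varphi(x)\le-h-x/\rho$ for $x\ge\rho$. Therefore $\int e^\varphi\,dx\lesssim\rho e^{-h}$.

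For $z$ on the arc and $s$ on the upper ray, $|z^{-s}|\le|z(\rho)^{-s}|$. The lower ray is symmetric. ∎

Log-convexity gives $H(\psi+1/r)\le H(\psi)^{1-1/r}H(\psi+1)^{1/r}\lesssim e^{h-h/r}$. For $q<1$, Lemma 4 and (4) give $E(qr)\lesssim e^{am}$. Since $h/r\sim m=o(h)$,
$$H(\psi+1/r)+E(qr)\lesssim e^{h-m/2}.\tag{10}$$
By Lemma 4 and (3), $r^n\le(2L(m))^n\le C^ne^{m/4}\gamma(n)$. So Lemmas 4 and 5 give
$$\int_{\rho_0}^\infty r^ne^{h-m/2}|K(z(\rho))|\,d\rho\lesssim C^n\gamma(n)\int_{\rho_0}^\infty\rho e^{-m/4}\,d\rho\lesssim C^n\gamma(n).\tag{11}$$

### $R^+$ maps $A^+$ into $C_0^+$, and $SR^+F=F$

Let $F\in A^+(L;I)$. Take $0<c<b$ in $I$, and $c/b<q<1$. We apply (9) with $b$ in place of $c$.

*Smoothness.* Let $0\le x\le c$ and $|\zeta-xz(\rho)|\le Y$. Take $B=2Y+2c$. If $\zeta$ is large, then $|\zeta|\le2cr$ and $|\arg\zeta-\psi|\le2Y/|\zeta|$. Hence
$$\arg\zeta+2B/|\zeta|\ge\psi+1/r,\qquad|\zeta|/b+\Delta\operatorname{Im}\zeta\le qr,\tag{12}$$
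where the second inequality uses $\psi\to0$. By (9) and (10),
$$|F(\zeta)|\lesssim e^{h-m/2}.\tag{13}$$
This is trivial for bounded $\zeta$.

Cauchy's estimate and (11) now give $|(R^+F)^{(n)}(x)|\lesssim(C/Y)^nn!\,\gamma(n)$, with $C$ independent of $Y$. The initial segment of $\Psi_+$ satisfies the same bound. By Lemma 5 and Cauchy's theorem, $\int_{\Psi_\pm}z^nK(z)\,dz=\gamma(n+1)$. As in §3, it follows that $R^+F\in C_0(L;I)$ and $SR^+F=F$.

*Holomorphic extension.* Let $w$ lie in the rectangle $Q=[0,c]+i[0,\eta]$, and let $\zeta=wz(\rho)$. If $\eta$ is small, (13) still holds:

- If $\arg\zeta\le\pi/2$, then (12) holds for large $\zeta$ with $B=c$.
- Otherwise $|w|\le2\eta$ and $|\arg\zeta-\pi/2|\le\pi/4$. In this sector, (9) and its reflection give $|F(\zeta)|\lesssim E(C|\zeta|)\le E(qr)$.

So $\int_{\Psi_+}F(wz)K(z)\,dz$ converges uniformly on $Q$. Symmetrically, the integral over $\Psi_-$ converges uniformly on a rectangle to the left of $0$.

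The sector bound also gives (13) for $\zeta=wz$ when $w\in[0,i\eta]$ and $z$ lies on the arc of Lemma 5. By Cauchy's theorem, the two integrals therefore agree on $[0,i\eta]$. By Morera's theorem they define one holomorphic function, continuous up to the real axis, with boundary values $R^+F$. These boundary values are $C^\infty$, so the function is smooth up to the axis. Since $c$ was arbitrary, $R^+F\in C_0^+(L;I)$. This proves Theorem B. ∎
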